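\documentclass[pra,aps,10pt,onecolumn,amsmath,amssymb,amsfonts]{revtex4-1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Soliton Molecules Of Arbitrary Size In Stacks Of Dipolar Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inter-site dipolar forces can bind any number of bright solitons in a stack of quasi-1D tubes. We prove that, when the tube spacing is sufficiently large, every nondegenerate minimum of the energy of point dipoles gives exact stationary solutions of the coupled Gross-Pitaevskii equations, one for each choice of the soliton signs. The number of unstable Bogoliubov modes equals the number of in-phase pairs of consecutive solitons in the same tube. In particular, two tubes at a fixed spacing support zigzag chains of every length, and chains with alternating signs are linearly stable up to a number of solitons that is exponentially large in the spacing. In this regime the soliton trimer, previously described as a local energy minimum, is a saddle point. It is linearly stable if its two solitons in the same tube are out of phase, and unstable if they are in phase.
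\end{abstract}
\maketitle

\section{Introduction}

Dipole-dipole interactions (DDI) make the nonlinearity of a Bose-Einstein condensate nonlocal~\cite{Lahaye}. This changes the properties of individual bright solitons~\cite{Pedri,Cuevas}, and it allows solitons in disconnected traps to exert forces on each other~\cite{Nath}. In a stack of quasi-1D tubes these forces may order solitons into filaments and crystals~\cite{LakomyCrystal}.

{\L}akomy, Nath and Santos~\cite{Lakomy} studied the smallest such structures by variational and numerical methods. They found dimers, with one soliton in each of two tubes, and trimers, in which a soliton in one tube keeps apart two solitons in the other. They described the trimer as a local minimum of the energy and proposed that larger complexes could be built in the same way. Later work treated dimers with opposite dipoles~\cite{Elhadj} and dimer-soliton collisions~\cite{Hegde}. Molecules of two and three solitons in a single tube~\cite{Baizakov,Salerno}, and planar clusters in Rydberg gases~\cite{Qin}, have also been obtained. In those systems opposite phases provide the repulsion that sets the bond length. All of these studies rely on trial functions or simulations.

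Rigorous results are available for other equations. Solitons of the Hartree equation can follow the orbits of point particles~\cite{Krieger}. In the weakly coupled discrete nonlinear Schr\"odinger equation each in-phase pair of neighbors gives one unstable mode~\cite{PKF}, and related instability criteria hold in periodic potentials~\cite{Bengel}. In these two cases a lattice pins the solitons. A self-bound molecule also has soft vibrations, which may resonate with modes of negative energy, and general index theorems~\cite{Grillakis,KKS} do not decide whether they do. Self-bound multi-pulses of the fourth-order Schr\"odinger equation, for instance, are all unstable under the hypotheses of Ref.~\cite{Parker}.

In this paper we construct soliton molecules of arbitrary size in the model of Ref.~\cite{Lakomy} and count their unstable modes exactly. No trial shape is assumed for the solitons. The results require a large tube spacing, but the estimates are uniform in the number of solitons. To our knowledge they are the first proofs of existence and linear stability for the inter-site trimer and its longer analogues.

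Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:single} collects the properties of a single soliton. In Sec.~\ref{sec:mol} we state the main theorem and construct the molecules. Their excitations are analyzed in Sec.~\ref{sec:exc}. Section~\ref{sec:chains} applies the theorem to trimers and chains, and Sec.~\ref{sec:concl} summarizes the results and their limits.

\section{Model}
\label{sec:model}

We consider $M$ tubes parallel to the $z$ axis at $y=j\Delta$, without hopping or axial confinement. In transverse oscillator units the reduced Gross-Pitaevskii equations (GPEs) are
\begin{equation}
i\partial_t\psi_j=\left(-\tfrac12\partial_z^2+V_j\right)\psi_j,\qquad V_j=\sum_m W_{j-m}*|\psi_m|^2,
\label{eq:gpe}
\end{equation}
where $*$ is convolution in $z$ and
\begin{align}
W_q(z)&=g\,\delta_{q0}\,\delta(z)+\int dx\,dy\,dx'dy'\,G(x,y)G(x',y')\,U(x-x',y-y'+q\Delta,z),\\
U({\bf r})&=2\pi g_d\,\frac{1-3({\bf e}\cdot\hat{\bf r})^2}{r^3},\qquad G(x,y)=\frac{e^{-x^2-y^2}}{\pi}.
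\end{align}
Here ${\bf e}$ is the dipole direction and $U$ is understood as a principal value. For ${\bf e}=\hat{\bf y}$ these are the equations of Ref.~\cite{Lakomy}, where $g$ and $g_d$ are called $g^*$ and $g_d^*$. The Fourier transforms of $U$ and $W_q$ are bounded uniformly in $\Delta$, so the corresponding convolutions are bounded on $L^2$. Also $W_{-q}(z)=W_q(-z)$. Empty tubes are ignored.

Let $\psi_j(z)e^{-i\mu_jt}$ be a localized stationary state with real $\Psi=(\psi_j)$ and $\mu_j<0$. A perturbation $\Psi+u+iv$ obeys $\partial_tu=L_-v$ and $\partial_tv=-L_+u$ to first order, with
\begin{equation}
(L_-u)_j=\left(-\tfrac12\partial_z^2+V_j-\mu_j\right)u_j,\qquad
(L_+u)_j=(L_-u)_j+2\psi_j\sum_mW_{j-m}*(\psi_mu_m).
\end{equation}
The Bogoliubov modes of frequency $\omega$ therefore satisfy
\begin{equation}
L_-L_+u=\Omega u,\qquad \Omega=\omega^2 .
\label{eq:bdg}
\end{equation}
We count linearly independent solutions $u$, so that a pair $\pm\omega$ is one mode. The continuous spectrum is real, and we call the state linearly stable if all eigenfrequencies are real. Phase, translation and Galilean invariance give
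\begin{equation}
L_-\Psi=0,\qquad L_+\Psi'=0,\qquad L_-(z\Psi)=-\Psi'.
\label{eq:sym}
\end{equation}
Consequently every mode with $\Omega\neq0$ lies in the space
\begin{equation}
X=\{u:\ u\perp\ker L_-,\ u\perp z\Psi\}.
\end{equation}
Scalar products and unlabeled norms are those of $L^2$, summed over the tubes.

\section{Soliton in a single tube}
\label{sec:single}

The on-site kernel has the standard quasi-1D form~\cite{Sinha}
\begin{equation}
W_0=\left(g+\tfrac23\beta\right)\delta-\beta R,\qquad \beta=2\pi g_d(3e_z^2-1),\qquad
R(z)=\frac12\int_0^\infty p^2e^{-p^2/2-p|z|}dp .
\label{eq:W0}
\end{equation}
The function $R$ decreases with $|z|$ and has unit integral. A soliton is an even positive stationary solution $\phi$ for one tube, with population $N=\|\phi\|^2$ and chemical potential $\mu=-\kappa^2/2$. It is smooth and decays exponentially at any rate below $\kappa$. Its equation implies
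\begin{equation}
\ip{\phi^2}{W_0*\phi^2}=\mu N-\tfrac12\|\phi'\|^2<0 .
\label{eq:self}
\end{equation}

We call the soliton \emph{regular} if its operator $L_+$ is positive definite on the complement of $\phi$ and $\phi'$. Since $\phi$ is the ground state of $L_-$, a regular soliton satisfies
\begin{equation}
\ip{w}{L_-w}\ge c\|w\|^2-C|\ip{\phi}{w}|^2,\qquad
\ip{w}{L_+w}\ge c\|w\|^2-C|\ip{\phi}{w}|^2-C|\ip{\phi'}{w}|^2
\label{eq:coer1}
\end{equation}
with positive constants $c$ and $C$.

\emph{Lemma 1. Let $g<\beta/3$. A regular soliton exists for every $N>0$ if $\beta\ge0$, and for all sufficiently small $N$ if $\beta<0$.}

The proof, which adapts a known convexity method, is given in the Appendix. The case $\beta\geq0$ includes all couplings of the trimer configuration of Ref.~\cite{Lakomy}, namely ${\bf e}=\hat{\bf y}$, $g_d<0$ and $g<0$.

We also need the field of a cloud centered at ${\bf r}_a=(0,j_a\Delta,z_a)$. For a fixed $\theta>0$ define $\|f\|_{a,p}=\|\cosh[\theta(z-z_a)]f\|_{H^p}$, where $H^p$ is the Sobolev space.

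\emph{Lemma 2. Let ${\bf r}=(0,j\Delta,z)$, $D=|{\bf r}-{\bf r}_a|\ge10$ and $p=0,1,2$. In the $L^2$ norm on a unit interval around $z$,}
\begin{equation}
\partial_z^p\,W_{j-j_a}*f=\Big(\int f\Big)\,\partial_z^pU({\bf r}-{\bf r}_a)+O\big(D^{-4-p}\|f\|_{a,p}\big).
\label{eq:far}
\end{equation}

To see this, cut the 3D source cloud $Gf$ smoothly at distance $D/4$ from ${\bf r}_a$, and cut the Gaussian of tube $j$ at distance $D/4$ from its axis. The outer pieces have exponentially small norms. Their contribution is exponentially small in $D$ because convolution with $U$ is bounded, and the contact term is exponentially small as well. The inner pieces are separated by at least $D/2-1$, and a Taylor expansion of $U$ gives Eq.~\eqref{eq:far}.

For $D<10$ the left side is $O(\|f\|_{a,p})$. By the Sobolev inequality, the potential and its first derivative are thus bounded pointwise by $C(1+D)^{-3}\|f\|_{a,1}$ and $C(1+D)^{-4}\|f\|_{a,2}$.

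\section{Soliton molecules}
\label{sec:mol}

Choose a regular soliton $\phi_j$ for each tube, with population $N_j$ and chemical potential $\mu_j$. Consider $n$ distinct points in the tubes $j_a$, at axial positions $x_1\le\dots\le x_n$ in units of $\Delta$. Their point-dipole energy is $\Delta^{-3}E_0$, where
\begin{equation}
E_0(s)=\sum_{a<b}N_aN_b\,U(0,j_b-j_a,x_b-x_a),\qquad s_i=x_{i+1}-x_i .
\end{equation}
We abbreviate $N_a=N_{j_a}$ and $W_{ab}=W_{j_a-j_b}$, and write $a\in j$ if $j_a=j$.

We call the configuration a \emph{$K$-rigid skeleton} if it has the following three properties.
\begin{enumerate}
\item All gaps $s_i$ are at most $K$, and points in the same tube are at least $1/K$ apart.
\item The forces balance, $\partial E_0/\partial s_i=0$ for all $i$.
\item The Hessian $H_{ik}=\partial^2E_0/\partial s_i\partial s_k$ is positive definite, and $\sum_k|(H^{-1})_{ik}|\le K$ for all $i$.
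\end{enumerate}
The last property implies $H\ge1/K$. Every nondegenerate local minimum of $E_0$ is $K$-rigid for some $K$.

Assign a sign $\sigma_a=\pm1$ to each point. Two consecutive points of the same tube form a \emph{bond}. Let $B_0$ and $B_\pi$ be the numbers of bonds with equal and with opposite signs, and let $B=B_0+B_\pi$.

\emph{Theorem. Fix $M$, $K$, $g$, $g_d$, ${\bf e}$ and the solitons $\phi_j$. There are constants $\Delta_0,c,C>0$, independent of $n$, such that the following holds for all $\Delta\ge\Delta_0$, every $K$-rigid skeleton and every choice of signs.}

\emph{(a) The GPEs have a real stationary solution $\psi_j=\sum_{a\in j}\sigma_a\Phi_a$ with chemical potentials $\mu_j$. For suitable centers $z_a$, with $\phi_a(z)=\phi_{j_a}(z-z_a)$ and $\theta=\frac12\min_j\kappa_j$,}
\begin{equation}
\|\Phi_a-\phi_a\|_{a,2}\le C\Delta^{-3},\qquad |z_{a+1}-z_a-\Delta s_a|\le C .
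\label{eq:thm}
\end{equation}

\emph{(b) If $n\le e^{c\Delta}$, all eigenvalues $\omega^2$ are real, and exactly $B_0$ modes have $\omega^2<0$. Their growth rates are at most $e^{-c\Delta}$. The molecule is linearly stable if and only if the signs alternate within each tube.}

\emph{(c) If $n\le e^{c\Delta}$, the second variation of the energy at fixed tube populations has exactly $B$ negative directions among real perturbations. A molecule with two solitons in one tube is therefore not a local minimum.}

We prove (a) here, and (b) and (c) in Sec.~\ref{sec:exc}. All constants are independent of $n$ and $\Delta$. The method is a Lyapunov-Schmidt reduction~\cite{Floer}, written as a system of glued equations in the spirit of Ref.~\cite{delPino}.

\subsection{Profiles at fixed positions}

Let $s^*$ denote the gaps of the skeleton, and place the centers at $z_a=\Delta x_a$ with $x_1=0$ and $\max_i|s_i-s_i^*|$ below a small constant. Among any $M+1$ consecutive points two share a tube. Hence
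\begin{equation}
r_{ab}=|{\bf r}_a-{\bf r}_b|\ge c\Delta|a-b| ,
\label{eq:rab}
\end{equation}
which makes the sums below converge uniformly in $n$.

Let $1_a$ be the indicator of the part of tube $j_a$ that is closer to $z_a$ than to the other centers in that tube. Let $Z_a$ be the translate to $z_a$ of a fixed smooth function supported in $[-1,1]$, with $\ip{Z_a}{\phi_a'}=1$. For $a\in j$ we solve
\begin{equation}
\left(-\tfrac12\partial_z^2-\mu_j+W_0*\Phi_a^2\right)\Phi_a+\sigma_a1_a\Gamma_j=\lambda_aZ_a,\qquad
\Gamma_j=\sum_{b\in j}\sigma_b\left(V_j-W_0*\Phi_b^2\right)\Phi_b .
\label{eq:glue}
\end{equation}
The unknowns are the numbers $\lambda_a$ and the functions $v_a=\Phi_a-\phi_a\perp\phi_a'$. Multiplying by $\sigma_a$ and summing gives
\begin{equation}
\left(-\tfrac12\partial_z^2+V_j-\mu_j\right)\psi_j=\sum_{a\in j}\sigma_a\lambda_aZ_a .
\label{eq:approx}
\end{equation}

Suppose that the norms $\|\Phi_b\|_{b,2}$ are bounded. The cross densities $\Phi_b\Phi_{b'}$ in one tube are then $O(e^{-\theta r_{bb'}/2})$ in the norm with exponent $\theta/2$. By Lemma 2, on the support of $1_a$ the factor $V_j-W_0*\Phi_b^2$ is $O(\Delta^{-3})$ for $b=a$, and is bounded by $C(1+|z-z_a|)^{-3}+C\Delta^{-3}$ for $b\neq a$.

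For $b\ne a$ the ratio of the weights centered at $z_a$ and $z_b$ is at most $2e^{-\theta(|z-z_b|-|z-z_a|)}$. This ratio is bounded on the support of $1_a$, is exponentially small in $\Delta$ where $|z-z_a|\le\Delta/(8K)$, and decreases geometrically with the number of solitons between $a$ and $b$ in the tube. Therefore
\begin{equation}
\max_a\|1_a\Gamma_{j_a}\|_{a,0}\le C\Delta^{-3}.
\end{equation}
The same estimate holds for the trilinear form that defines $\Gamma$, so its Lipschitz constant is also $O(\Delta^{-3})$.

The other terms of Eq.~\eqref{eq:glue} give $L_+^av_a-\lambda_aZ_a+O(\|v_a\|_{a,2}^2)$, where $L_\pm^a$ are the operators of the isolated soliton $\phi_a$. Since $\theta<\kappa_j$, the operator $-\frac12\partial_z^2-\mu_j$ is invertible between the weighted spaces, and $L_+^a$ is a compact perturbation of it. The map $(v_a,\lambda_a)\mapsto L_+^av_a-\lambda_aZ_a$ thus has Fredholm index zero.

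This map is injective. A scalar product with $\phi_a'$ first gives $\lambda_a=0$. If then $L_+^av_a=0$ with $v_a\neq0$, Eq.~\eqref{eq:self} makes $L_+^a$ nonpositive on the plane spanned by $v_a$ and $\phi_a$, which contradicts regularity. The map is therefore invertible, and Eq.~\eqref{eq:glue} becomes a contraction on the ball $\max_a\|v_a\|_{a,2}\le C\Delta^{-3}$. Its fixed point is continuous in $s$, because translations and the cutoffs $1_a$ are strongly continuous in these spaces.

\subsection{Balance of forces}

It remains to choose $s$ so that all $\lambda_a$ vanish. Take smooth functions $\eta_a$ with $\sum_{a\in j}\eta_a^2=1$. Each equals one around $z_a$ and falls to zero in the middle thirds of the adjacent bonds, with derivatives $O(1/\Delta)$. Set $\chi_a=\eta_a^2$ and $\rho_a=\chi_a\psi_{j_a}^2$. From now on the weight exponent is $\theta/4$. Then $\|\eta_a\psi_{j_a}-\sigma_a\phi_a\|_{a,2}=O(\Delta^{-3})$, and Lemma 2 gives, for $a\ne b$ and $p=0,1,2$,
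\begin{equation}
\ip{\rho_b}{\partial_z^pW_{ba}*\rho_a}=N_aN_b\,\partial_z^pU({\bf r}_b-{\bf r}_a)+O\big(\Delta^{-1}r_{ab}^{-3-p}\big).
\label{eq:pair}
\end{equation}

Multiply Eq.~\eqref{eq:approx} by $2\chi_a\psi_j'$ and integrate by parts. The result is
\begin{equation}
F_a\equiv2\lambda_a\left[1+O(\Delta^{-3})\right]=\int\chi_a'\left[\tfrac12\psi_j'^2+(\mu_j-V_j)\psi_j^2\right]dz+\sum_b\ip{\rho_b}{\partial_zW_{ba}*\rho_a}.
\end{equation}
The last summand is antisymmetric in $a$ and $b$, so $\sum_aF_a=0$. In $T_i=\sum_{a\le i}F_a$ only the pairs $a\le i<b$ survive, together with at most one exponentially small integral per tube. By Eqs.~\eqref{eq:rab} and \eqref{eq:pair},
\begin{equation}
\Delta^4T_i=\frac{\partial E_0}{\partial s_i}+O(\Delta^{-1})=[H(s-s^*)]_i+O\Big(\max_k|s_k-s_k^*|^2+\Delta^{-1}\Big).
\end{equation}
At most $q$ pairs with $b-a=q$ straddle a given gap, so both remainders are controlled by $\sum_qq^{-3}$.

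The continuous map $s\mapsto s-\Delta^4H^{-1}T(s)$ therefore sends a cube $\max_i|s_i-s_i^*|\le C/\Delta$ into itself. At its Brouwer fixed point all $T_i$ vanish, and hence so do all $\lambda_a$. This proves (a).

\section{Elementary excitations}
\label{sec:exc}

The molecule has two kinds of soft modes. Vibrations are governed by the DDI and are algebraically slow in $\Delta$. Atom exchange along a bond is governed by the soliton tails and is exponentially slow. We show that this separation of scales excludes resonances between them.

For a vector $\xi=(\xi_a)$, let $\xi\Psi$ and $\xi\Psi'$ have the components $\sum_{a\in j}\xi_a\chi_a\psi_j$ and $\sum_{a\in j}\xi_a\chi_a\psi_j'$. They describe changes of the populations and of the positions, and both have norms comparable to the Euclidean norm $|\xi|$. We write $(\nabla\xi)_i=\xi_{i+1}-\xi_i$. The symbol $\epsilon=e^{-c_1\Delta}$ is a common bound for the exponentially small terms, with $c_1$ small enough to absorb their prefactors. Since $\Psi$ is exponentially small wherever $\chi_a$ varies,
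\begin{equation}
\|L_-(\xi\Psi)\|\le\epsilon|\xi|,\qquad |\ip{\xi\Psi}{\tilde\xi\Psi'}|\le\epsilon|\xi||\tilde\xi| .
\label{eq:small}
\end{equation}

\subsection{Phases and populations}

We first localize the quadratic forms:
\begin{equation}
\ip{w}{L_\pm w}=\sum_a\ip{\eta_aw}{L_\pm^a\eta_aw}+O(\Delta^{-2})\|w\|^2 .
\label{eq:ims}
\end{equation}
The error in the kinetic term is $\frac12\sum_a\|\eta_a'w\|^2$. On the support of $\eta_a$ we have $V_j=W_0*\phi_a^2+O(\Delta^{-3})$. In the nonlocal term we insert $\psi_jw_j=\sum_{a\in j}(\eta_a\psi_j)(\eta_aw_j)$. Lemma 2 bounds the terms with $a\ne b$ by $Cr_{ab}^{-3}\|\eta_aw\|\|\eta_bw\|$, and in the others $\eta_a\psi_j$ may be replaced by $\sigma_a\phi_a$ with error $O(\Delta^{-3})$. This proves Eq.~\eqref{eq:ims}. Together with Eq.~\eqref{eq:coer1} it yields
\begin{align}
\ip{w}{L_-w}&\ge c\|w\|^2-C\sum_a|\ip{\chi_a\Psi}{w}|^2,\label{eq:cm}\\
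\ip{w}{L_+w}&\ge c\|w\|^2-C\sum_a\left(|\ip{\chi_a\Psi}{w}|^2+|\ip{\chi_a\Psi'}{w}|^2\right).\label{eq:cp}
\end{align}

By Eqs.~\eqref{eq:small} and \eqref{eq:cm}, $L_-$ has exactly $n$ eigenvalues in $[-\epsilon,\epsilon]$, and the rest of its spectrum lies above $c$. Let $S$ be the span of the corresponding eigenfunctions and $P$ the projector on $S$. Equation~\eqref{eq:small} shows that $S$ is exponentially close to the space of the functions $\xi\Psi$, which has the same dimension. Hence
\begin{equation}
\|P(\xi\Psi')\|\le\epsilon|\xi|,\qquad \sum_a|\ip{\chi_a\Psi}{w}|^2\le C\|Pw\|^2+\epsilon\|w\|^2 .
\label{eq:P}
\end{equation}
Also $\|PL_+\|\le C$, because $L_+-L_-$ is bounded.

The signs of the small eigenvalues follow from the nodes of $\psi_j$. Around each center choose an interval of fixed length such that $V_j-\mu_j>0$ outside these intervals. Inside the interval around $z_a$, the function $\psi_j$ has the sign $\sigma_a$. Outside the intervals $\psi_j^2$ is convex, so it cannot vanish in the outer tails or twice on one bond. All zeros are simple. There is thus one node on each out-of-phase bond and no other node. Sturm's oscillation theorem gives
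\begin{equation}
S=S_-\oplus\ker L_-\oplus S_+,\qquad \dim S_-=B_\pi,\quad\dim\ker L_-=n-B,\quad \dim S_+=B_0,
\label{eq:sturm}
\end{equation}
where $L_-$ is negative on $S_-$ and positive on $S_+$. Note that $n-B$ is the number of occupied tubes.

The form $L_+$ is negative on population changes, whatever the signs. Indeed, Eqs.~\eqref{eq:self}, \eqref{eq:pair} and \eqref{eq:small} give
\begin{equation}
\ip{\xi\Psi}{L_+\xi\Psi}=2\sum_{a,b}\bar\xi_a\xi_b\ip{\rho_a}{W_{ab}*\rho_b}+O(\epsilon|\xi|^2)\le-c|\xi|^2 .
\label{eq:neg}
\end{equation}

\subsection{Vibrations}

The identity $L_+\Psi'=0$ implies that only relative displacements contribute to $L_+(\xi\Psi')$. Up to terms containing derivatives of $\chi_a$, whose total norm is at most $\epsilon|\xi|$,
\begin{equation}
[L_+(\xi\Psi')]_j=\psi_j\sum_{a\in j}\sum_b(\xi_b-\xi_a)\,\chi_a\,W_{ab}*\rho_b' .
\end{equation}
We use Lemma 2, Eq.~\eqref{eq:pair}, and the inequality $\sum_a|\xi_{a+q}-\xi_a|^2\le q^2|\nabla\xi|^2$. This gives
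\begin{align}
\|L_+(\xi\Psi')\|&\le C\Delta^{-4}|\nabla\xi|+\epsilon|\xi|,\\
\ip{\xi\Psi'}{L_+\xi\Psi'}&=\tfrac12\sum_{a<b}\ip{\rho_b}{\partial_z^2W_{ba}*\rho_a}|\xi_b-\xi_a|^2+O(\epsilon|\xi|^2)\nonumber\\
&=\tfrac12\Delta^{-5}\,\overline{\nabla\xi}\cdot H\nabla\xi+O\left(\Delta^{-6}|\nabla\xi|^2+\epsilon|\xi|^2\right).
\end{align}

Write an arbitrary $u$ as $\xi\Psi'+w$, with $w$ orthogonal to all $\chi_a\Psi'$. Combining the last two estimates with $H\geq1/K$ and Eqs.~\eqref{eq:cp} and \eqref{eq:P}, we obtain
\begin{equation}
\ip{u}{L_+u}\ge c\Delta^{-5}|\nabla\xi|^2-C\Delta^{-4}|\nabla\xi|\,\|w\|+c\|w\|^2-C\|Pu\|^2-C\epsilon\|u\|^2 .
\end{equation}
The mixed term is absorbed by the two positive terms, since $\Delta^{-8}\ll\Delta^{-5}$.

Let $\Lambda=n\Delta$. We have $\|u-\xi_1\Psi'\|\le Cn|\nabla\xi|+\|w\|$, and
\begin{equation}
\|\Psi'\|\,\|z\Psi\|\le C\Lambda\,|\ip{\Psi'}{z\Psi}|,
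\label{eq:angle}
\end{equation}
because $\ip{\Psi'}{z\Psi}=-\|\Psi\|^2/2$ and the molecule has length at most $C\Lambda$. For $u\perp z\Psi$ this gives $\|u\|\le C\Lambda\|u-\xi_1\Psi'\|$.

We now assume $n\le\epsilon^{-1/20}$, and set $\delta=c\Lambda^{-7}$ and $\tau=\sqrt\epsilon$. Then $\Lambda\tau/\delta\to0$ as $\Delta\to\infty$, uniformly in $n$. The preceding estimates reduce to
\begin{equation}
\ip{u}{L_+u}\ge\delta\|u\|^2-C\|Pu\|^2\qquad\text{for }u\perp z\Psi .
\label{eq:key}
\end{equation}

\subsection{Absence of oscillatory instabilities}

Let $u$ solve Eq.~\eqref{eq:bdg} with complex $\Omega\ne0$, and put $y=L_+u$. Then
\begin{equation}
\Omega\,\ip{u}{L_+u}=\ip{y}{L_-y},
\label{eq:real}
\end{equation}
so $\Omega$ is real whenever $\ip{u}{L_+u}\ne0$.

Suppose first that $|\Omega|\ge\tau$. From $\Omega Pu=L_-Py$ we get $\|Pu\|\le C\tau\|u\|$, and Eq.~\eqref{eq:key} gives $\ip{u}{L_+u}\ge\delta\|u\|^2/2$. The right side of Eq.~\eqref{eq:real} is at least $-\epsilon\|Py\|^2\ge-C\epsilon\|u\|^2$. Thus $\Omega$ is real and exceeds $-C\epsilon/\delta>-\tau$. All these modes have $\Omega\geq\tau$ and are stable.

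Suppose next that $|\Omega|<\tau$. We call such modes slow. The equation $L_-y=\Omega u$ gives $\|(1-P)y\|\le C\tau\|u\|$. Choose $\xi$ with $P(\xi\Psi)=Pu$, and choose $\alpha$ such that $w=u-\xi\Psi-\alpha\Psi'$ is orthogonal to $z\Psi$. By Eqs.~\eqref{eq:P} and \eqref{eq:angle},
\begin{equation}
|\xi|\le C\|u\|,\qquad\|u-w\|\le C\Lambda|\xi|,\qquad\|Pw\|\le C\epsilon\Lambda\|u\| .
\end{equation}
Equations~\eqref{eq:neg} and \eqref{eq:key} now yield
\begin{align}
\ip{u}{L_+u}&=\ip{\xi\Psi}{L_+\xi\Psi}-\ip{w}{L_+w}+2\,{\rm Re}\,\ip{w}{y}\nonumber\\
&\le-c|\xi|^2-\delta\|w\|^2+C\Lambda\tau\|u\|^2\le-(c\delta-C\Lambda\tau)\|u\|^2<0 .
\label{eq:slow}
\end{align}
Hence $\Omega$ is real for the slow modes as well.

Modes with different real $\Omega$ are orthogonal with respect to $L_+$, so $L_+$ is negative definite on the span of the slow modes. This span lies in $X$. By Eq.~\eqref{eq:key}, $L_+$ is positive on $X\cap S^\perp$, which has codimension at most $B$ in $X$. There are therefore at most $B$ slow modes.

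\subsection{Number of unstable modes}

As in the index theory of Refs.~\cite{Grillakis,KKS}, we compare the negative directions of $L_+$ and $L_-$. For $-\tau\le\Omega\le\tau$ consider the form
\begin{equation}
Q_\Omega[u]=\ip{u}{L_+u}-\Omega\,\ip{u}{L_-^{-1}u},\qquad u\in X .
\end{equation}
A null vector of $Q_\Omega$ satisfies $L_+u-\Omega L_-^{-1}u=\alpha z\Psi+k$ with $k\in\ker L_-$. A scalar product with $\Psi'$ gives $\alpha=0$, by Eq.~\eqref{eq:sym}. Applying $L_-$ shows that $u$ solves Eq.~\eqref{eq:bdg}.

On $X\cap S^\perp$ we have $Q_\Omega\ge\delta/2$. The spectrum of $Q_\Omega$ below $\delta/2$ thus consists of at most $B$ eigenvalues, which are continuous in $\Omega$.

At $\Omega=0$ exactly $B$ eigenvalues are negative. Indeed, the functions $\xi\Psi\perp\ker L_-$ form a space of dimension $B$ on which Eq.~\eqref{eq:neg} holds. Adding a multiple of $\Psi'$ moves any function orthogonal to $\ker L_-$ into $X$ without changing $\ip{u}{L_+u}$. This proves (c), because real perturbations at fixed tube populations are those orthogonal to $\ker L_-$, and they change the energy by $\ip{u}{L_+u}$ at second order.

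At the ends of the interval, Eq.~\eqref{eq:key} gives
\begin{equation}
Q_{\pm\tau}[u]\ge(\delta-C\tau)\|u\|^2+(\tau/\epsilon-C)\|Pu\|^2>0\qquad\text{for }0\neq u\in X\cap S_\pm^\perp .
\end{equation}
By Eq.~\eqref{eq:sturm}, $Q_{-\tau}$ has at most $B_\pi$ nonpositive eigenvalues. At least $B-B_\pi=B_0$ eigenvalues must therefore pass through zero for $-\tau<\Omega<0$. In the same way at least $B_\pi$ pass through zero for $0<\Omega<\tau$. Since there are at most $B$ slow modes, both counts are exact. This proves (b).

\section{Soliton trimers and chains}
\label{sec:chains}

We now take the configuration of the trimer in Ref.~\cite{Lakomy}, with two tubes, ${\bf e}=\hat{\bf y}$, $g_d<0$ and equal soliton populations $N$. We place $n$ points alternately in the two tubes. In units of $2\pi|g_d|N^2$, the points $a$ and $a+q$ interact through
\begin{equation}
v_q(x)=\frac{2-x^2}{(1+x^2)^{5/2}}\quad(q\text{ odd}),\qquad v_q(x)=-\frac1{x^3}\quad(q\text{ even}).
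\end{equation}

\emph{Lemma 3. For every $n\ge2$ this zigzag chain has an equilibrium with all gaps in $[3/2,2]$. Every such equilibrium is $50$-rigid.}

For odd $q$,
\begin{equation}
x^4v_q'=3\left(1-\frac4{x^2}\right)\left(1+\frac1{x^2}\right)^{-7/2},\qquad v_q''=\frac{3(-4x^4+27x^2-4)}{(1+x^2)^{9/2}} .
\end{equation}
For both parities and $x\ge3$ we therefore have
\begin{equation}
0<x^4v_q'\le3,\qquad (x^4v_q')'\ge0,\qquad v_q''<0 .
\label{eq:vprop}
\end{equation}
In the cube $[3/2,2]^{n-1}$ these bounds apply to all pairs with $q\ge2$. On the face $s_i=2$ we have $v_1'(s_i)=0$, so $\partial E_0/\partial s_i\ge0$. On the face $s_i=3/2$,
\begin{equation}
\frac{\partial E_0}{\partial s_i}\le v_1'(3/2)+\sum_{q\ge2}\frac{3q}{(3q/2)^4}
=-\frac{63}{8}\Big(\frac4{13}\Big)^{7/2}+\frac{16}{27}\,[\zeta(3)-1]<-0.127+0.120<0 .
\end{equation}
The Poincar\'e-Miranda theorem then gives an equilibrium in the cube.

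The off-diagonal entries of $H$ involve only pairs with $q\ge2$, and are negative by Eq.~\eqref{eq:vprop}. At an equilibrium,
\begin{equation}
(Hs)_i=(Hs)_i+4\frac{\partial E_0}{\partial s_i}=\sum_{a\le i<b}\frac{(x^4v_{b-a}')'}{x^3}\bigg|_{x=x_b-x_a}
\ge\frac{15s_i(3s_i^2-4)}{(1+s_i^2)^{9/2}}>\frac1{25} .
\end{equation}
The symmetric matrix $s_iH_{ik}s_k$ is thus strictly diagonally dominant, with positive diagonal and negative off-diagonal entries. It follows that $H$ is positive definite and that $H^{-1}$ has nonnegative entries. Hence $\sum_k(H^{-1})_{ik}\le25s_i\le50$, which proves the lemma. Restoring the energy unit changes $K$ by a factor independent of $n$.

Lemmas 1 and 3 verify all hypotheses of the theorem.

\emph{Corollary. Let ${\bf e}=\hat{\bf y}$, $g_d<0$, $g<2\pi|g_d|/3$ and $N>0$. There are $\Delta_0$ and $c>0$ such that, at every spacing $\Delta\ge\Delta_0$, two tubes support stationary zigzag chains with any number $n\geq2$ of solitons and any signs. For $n\le e^{c\Delta}$, exactly one of the $2^{n-2}$ patterns of relative signs within the tubes is linearly stable, namely the alternating one.}

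For $n=3$ the symmetric equilibrium solves $v_1'(s)+3/(16s^4)=0$. This gives $2s\simeq3.73$, the point-like trimer size of Ref.~\cite{Lakomy}. The potential well found there describes displacements at fixed soliton populations. The two solitons that share a tube can also exchange atoms, and by Eq.~\eqref{eq:neg} an imbalance lowers the energy. The imbalance grows if they are in phase and oscillates if they are out of phase. The growth is exponentially slow in $\Delta$, so it need not be visible in a simulation of limited duration.

For nodeless states there is also an instability test that holds at every spacing. Let $\rho=\psi_j^2$. Take a smooth real $f$, constant on each side outside a bounded interval, with $\int f\rho=0$, and put $m(z)=\int_{-\infty}^zf\rho$. For the perturbation $u=f\psi_j$ in tube $j$, direct integration gives $\ip{u}{L_-^{-1}u}=2\int m^2/\rho$. If the right side of
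\begin{equation}
\gamma^2\ge-\frac{\ip{u}{L_+u}}{\ip{u}{L_-^{-1}u}}=-\frac{\ip{f\rho}{W_0*(f\rho)}+\frac14\int\rho f'^2dz}{\int m^2/\rho\;dz}
\label{eq:test}
\end{equation}
is positive, there is a mode whose growth rate $\gamma$ obeys this bound. Indeed, on the complement of $\ker L_-$ the operator $L_++\gamma^2L_-^{-1}$ has a negative eigenvalue for all smaller $\gamma$. It is positive for large $\gamma$, and its essential spectrum lies above $\min_j|\mu_j|$, so its lowest eigenvalue must cross zero. With $f=\pm1$ on the two solitons, Eq.~\eqref{eq:test} can be applied to any nodeless trimer profile.

The chains can be realized with ordinary dipoles in a static field. For ${\bf e}=(\hat{\bf x}+\hat{\bf z})/\sqrt2$,
\begin{equation}
1-3({\bf e}\cdot\hat{\bf r})^2=-\tfrac12\left(1-3y^2/r^2\right)-3xz/r^2 .
\end{equation}
The last term is odd in $x$ and drops out of every $W_q$. This orientation with coupling $g_d>0$ therefore gives exactly the same reduced GPEs as ${\bf e}=\hat{\bf y}$ with coupling $-g_d/2$.

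Dipoles along the tubes, which Ref.~\cite{Lakomy} expected to behave similarly, impose a further condition on the skeleton. Let ${\bf e}=\hat{\bf z}$ and $g_d>0$, and let the lone soliton of the trimer have population $\nu N$. Equilibrium requires
\begin{equation}
\frac{3\nu s_i(3-2s_i^2)}{(1+s_i^2)^{7/2}}=\frac6{(s_1+s_2)^4},\qquad i=1,2 .
\end{equation}
For the larger gap $s$ this implies $8\nu J(s)\ge1$, where $J(s)=s^5(3-2s^2)(1+s^2)^{-7/2}$. The maximum of $J$ is $2(3/7)^{7/2}$, attained at $s^2=3/4$. No skeleton therefore exists below
\begin{equation}
\nu_c=\frac1{16}\Big(\frac73\Big)^{7/2}\simeq1.21 ,
\end{equation}
and in particular none exists for equal populations. For $\nu>\nu_c$, take $s_1=s_2=s$ with $8\nu J(s)=1$ and $J'(s)<0$. The smaller eigenvalue of $H$ is then $-3\nu J'(s)/s^4>0$, and the theorem gives a linearly stable out-of-phase trimer at large $\Delta$.

\section{Conclusions}
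\label{sec:concl}

We have shown that, at large tube spacing, nondegenerate minima of the point-dipole energy give exact soliton molecules in a stack of dipolar condensates. The DDI fix the geometry and the relative phases fix the stability, with exactly one unstable mode for each in-phase bond. The trimer of Ref.~\cite{Lakomy} belongs to an infinite family of zigzag chains that all exist at one spacing. With alternating signs these chains are saddle points of the energy, yet they are linearly stable up to exponentially large lengths.

The results concern the quasi-1D mean-field equations, and so apply only far from 3D collapse. We have not evaluated $\Delta_0$, and we do not claim that the theorem covers the spacing $\Delta=6$ used in Ref.~\cite{Lakomy}. At moderate spacing the exchange modes, which carry negative energy by Eq.~\eqref{eq:slow}, may become resonant with the vibrations. This regime, and the nonlinear lifetime of the linearly stable chains, remain open.

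\appendix*
\section{Proof of Lemma 1}

We use the height-function interpolation of Delgadino, Yan and Yao~\cite{DYY}, who showed that attractive interaction energies are convex along it. Kinetic energies were treated by this method in Refs.~\cite{DV,Jiang}. We claim no novelty for the approach, and include the argument for completeness.

Let $\beta\ge0$, and minimize $E=\frac12\|\phi'\|^2+\frac12\ip{\phi^2}{W_0*\phi^2}$ at fixed $N$. The Gagliardo-Nirenberg inequality bounds minimizing sequences in $H^1$. Wide trial functions have $E<0$, since $\int W_0=g-\beta/3<0$. By rearrangement we may take a symmetric decreasing minimizing sequence, which has a subsequence converging in $L^4$. Its limit has energy at most the infimum. It also has the full population, since otherwise multiplying it by a constant greater than one would lower the energy further.

The minimizer $\phi$ is positive and has $\mu<0$. For $z>0$, differentiation of its equation gives
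\begin{equation}
\left[-\tfrac12\partial_z^2+W_0*\phi^2+2(g+\tfrac23\beta)\phi^2-\mu\right](-\phi')=-\beta\phi\,(R*\phi^2)'\ge0 .
\end{equation}
Hence $\phi'<0$ there, by the strong maximum principle. We write $\rho=\phi^2$.

For a smooth odd perturbation $u=\xi\phi'$ with compact support away from the origin, $L_+\phi'=0$ gives
\begin{equation}
\ip{u}{L_+u}=\frac12\int\xi'^2\phi'^2dz+\frac\beta2\int_0^\infty\!\!\int_0^\infty[R(z-z')-R(z+z')]\rho'(z)\rho'(z')[\xi(z)-\xi(z')]^2dz\,dz' .
\end{equation}
Both terms are nonnegative. By density and Fatou's lemma, $L_+$ is strictly positive on odd functions other than multiples of $\phi'$.

For even perturbations, describe a symmetric decreasing density by the function $h(m)$ inverse to $m(h)=\int\min(\rho,h)\,dz$. At the point $z>0$ where $\rho=h$, we have $h'=1/(2z)$ and $h''=1/(4z^3|\rho'|)$. Moreover $\rho(z)=\int_0^Nh'\,1_{|z|<1/(2h')}\,dm$. The energy becomes
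\begin{equation}
E=\int_0^N\left[{\cal F}+(g+\tfrac23\beta)h\right]dm-\frac\beta2\int_0^N\!\!\int_0^NI\big(h'(m),h'(\tilde m)\big)\,dm\,d\tilde m,\qquad{\cal F}=\frac{h'^4}{2hh''} .
\end{equation}
Here $I(p,\tilde p)$ is the mean of $R(z-z')$ over $|z|<x=1/(2p)$ and $|z'|<y=1/(2\tilde p)$.

The function $I$ is concave. It suffices to check this for $R=1_{|z|<\ell}$, since $R$ is a positive superposition of such functions. In that case
\begin{equation}
I=1-\frac{(x+y-\ell)_+^2-(|x-y|-\ell)_+^2}{4xy} .
\end{equation}
This expression is $C^1$, and is affine in $(p,\tilde p)$ on each region outside $|x-y|<\ell<x+y$. Inside that region its Hessian has negative diagonal entries and determinant $[(x+y)^2-\ell^2][\ell^2-(x-y)^2]\ge0$.

The function ${\cal F}$ is convex. For relative variations $a=\dot h'/h'$, $b=\dot h/h$ and $d=\dot h''/h''$, its second derivative is
\begin{equation}
\ddot{\cal F}={\cal F}\left[12\Big(a-\frac{b+d}3\Big)^2+\frac23\Big(d-\frac b2\Big)^2+\frac{b^2}2\right].
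\label{eq:F}
\end{equation}

Let $u\perp\phi$ be even, smooth, compactly supported and constant near the origin. For small $t$ the density $N(\phi+tu)^2/\|\phi+tu\|^2$ has a negative derivative for $z>0$. Call its height function $h_t$. At $t=0$ it has $\dot h=(2/z)\int_0^z\phi u$. The midpoint $\bar h=(h+h_t)/2$ also describes a density of population $N$. By minimality,
\begin{equation}
E[h_t]-E[h]\ge E[h_t]+E[h]-2E[\bar h] .
\end{equation}
The left side is $t^2\ip{u}{L_+u}+o(t^2)$. On the right the contact term cancels and the dipolar term is nonnegative. Dividing by $t^2$, and applying Fatou's lemma and Eq.~\eqref{eq:F} to the kinetic term, we find
\begin{equation}
\ip{u}{L_+u}\ge\frac14\int\left(\frac{\phi'}{z\phi^2}\int_0^z\phi u\,dz'\right)^2dz .
\end{equation}
This extends by density to all even $u\perp\phi$, and the right side is positive for $u\ne0$. The essential spectrum of $L_+$ begins at $-\mu>0$, so strict positivity on the complement of $\phi$ and $\phi'$ implies a gap. The soliton is regular.

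For $\beta<0$ put $\phi=\kappa|g-\beta/3|^{-1/2}f(\kappa z)$. As $\kappa\to0$, the rescaled convolution tends to multiplication by $-1$ in the operator norm from $H^1$ to $L^2$, because the Fourier transform of $W_0$ is bounded and continuous. The limit is the cubic equation with solution $f={\rm sech}$, which is regular by the case $\beta=0$. The implicit function theorem among even functions continues this solution to small $\kappa$, and the gap of $L_+$ persists. The solution is positive, since the only eigenvalue of the rescaled $L_-$ near zero is its lowest. Its population is continuous in $\kappa$ and tends to zero, so it takes all small values.

\end{document}
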